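\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\TF}{{\cal T}}
\newcommand{\CC}{{\cal C}}

\begin{document}
\title{The shape of the step in the gravitational wave spectrum\\
from the QCD transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QCD transition leaves a step in the energy spectrum of inflationary
gravitational waves. We prove that for every equation of state with
$p\le\rho/3$, and for a transition of any strength, the normalized step is an
average of $\sin(kr)/kr$ over a probability distribution of $r$. Every such
average occurs as a limit. Optimal bounds follow at each frequency: the slope
per e-fold is at most $1.064$ times the height of the step, and the spectrum
undershoots its lower plateau by at most $21.8\%$ of that height. The latter
figure drops to $13.1\%$ if the sound speed obeys $c_s^2\le1/3$. We also give a
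series for the transfer function with a uniform error bound, and we solve the
bag model in closed form.
\end{abstract}

\section{Introduction}

Pulsar timing arrays observe gravitational waves at frequencies that entered
the horizon during the QCD epoch \cite{NG,FRR}. A primordial background at these
frequencies carries a record of the QCD equation of state. Schwarz
\cite{Schwarz} showed that the record is a step. If the number of relativistic
degrees of freedom falls from $g_{\rm b}$ to $g_{\rm a}$, the energy spectrum at
high frequency is lowered by the factor $(g_{\rm a}/g_{\rm b})^{1/3}$. He
computed the shape of the step numerically for the bag model and for a
crossover. For the local spectral index he gave the estimate
\begin{equation}
\label{est}
n \simeq -2\,{1-3w\over 1+3w}\ ,
\end{equation}
with $w=p/\rho$ taken at horizon crossing.

The numerical calculation has since been extended to the full Standard Model
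\cite{WK}, to lattice equations of state \cite{SBS,SS}, to lepton asymmetries
\cite{Haj,Ferreira}, to supercooled transitions \cite{JMN}, and to the
low-frequency tail of causal sources \cite{FRR}. The reference calculation for
the Standard Model is that of Saikawa and Shirai \cite{SS}. Analytic treatments
use horizon crossing or epochs of constant $w$ \cite{SY,BS,BB}. Neither
approximation is controlled when $w$ changes within a Hubble time, as it does in
QCD. To our knowledge it has not been determined which shapes the step can have,
how steep it can be, or how far it can undershoot.

Here we answer these questions for all equations of state with a non-negative
trace anomaly $\rho-3p$. The normalized step turns out to be the Fourier
transform of an isotropic probability distribution in three dimensions, and
every such transform is approached by weak transitions.

The proof treats the mode equation as a scattering problem, as was done for
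inflation in Ref.~\cite{HHJ}. Repulsive potentials are known to have positive
transformation kernels, see e.g.~Ref.~\cite{Chadan}. That fact makes the
spectrum an average of cosines, which does not bound its logarithmic slope. The
three-dimensional statement is stronger. We obtain it with a reflection
identity familiar from Hill's equation \cite{MW}.

Sec.~2 defines the transfer function and Sec.~3 describes the equations of
state. The general results are stated and proved in Sec.~4. The bag model is
solved in Sec.~5. Consequences and limitations are discussed in Sec.~6.

\section{Primordial spectrum and transfer function}

Consider a flat universe filled with a perfect fluid. A prime denotes a
derivative with respect to conformal time $\eta$, and the scale factor vanishes
at $\eta=0$. A tensor mode of comoving wavenumber $k$, divided by its primordial
amplitude, obeys
\begin{equation}
\label{h}
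(a^2h')'+k^2a^2h=0\ ,\qquad h(0)=1\ .
\end{equation}
We neglect anisotropic stress. Neutrinos start to stream freely \cite{Weinberg}
only when the modes near the step are far inside the horizon.

The Friedmann equations are
\begin{equation}
\label{V}
a'^2={8\pi G\over3}\rho a^4\ ,\qquad
V\equiv{a''\over a}={4\pi G\over3}a^2(\rho-3p)\ .
\end{equation}
Radiation dominates at early and at late times, so $a'$ tends to a constant at
both ends. We choose units with $a'(0)=1$ and write $R\equiv a'(\infty)$. The
variable $u=ah$ satisfies
\begin{equation}
\label{u}
u''+(k^2-V)u=0\ ,\qquad u(0)=0\ ,\quad u'(0)=1\ .
\end{equation}
For $k=0$ the solution is $u=a$.

The energy density per logarithmic frequency interval is proportional to the
primordial power times $(h'^2+k^2h^2)/a^2$. At late times this factor becomes
$E(k)/a^4$, where
\begin{equation}
\label{E}
E(k)\equiv\lim_{\eta\to\infty}(u'^2+k^2u^2)
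=1+\int_0^\infty V\,(u^2)'\,\dd\eta\ .
\end{equation}
The second equality follows from Eq.~(\ref{u}). Since $E(0)=R^2$, the transfer
function of Ref.~\cite{Schwarz}, normalized to one at low frequency, is
$\TF=E/R^2$. We separate its height from its shape by writing
\begin{equation}
\label{S}
\TF(k)=1-\Delta+\Delta\,S(k)\ ,\qquad
\Delta\equiv1-R^{-2}\ ,\qquad S\equiv{E-1\over R^2-1}\ .
\end{equation}
The local index is $n\equiv\dd\ln\TF/\dd\ln k$. The frequency today is
$f=k/(2\pi a_0)$, which is about $3$ nHz for horizon crossing at $150$ MeV
\cite{FRR}.

\section{Equation of state at the QCD transition}

Our standing assumption is
\begin{equation}
\label{H}
V\ge0\quad(\mbox{that is, } p\le\rho/3)\ ,\qquad 1<R<\infty\ ,
\end{equation}
with $V$ integrable on bounded intervals. Then $a$ is convex, $a\ge\eta$, and
\begin{equation}
\label{I}
I\equiv\int_0^\infty\eta V\dd\eta\le\int_0^\infty aV\dd\eta=R-1\ .
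\end{equation}
We assume nothing about the order or the duration of the transition. Entropy
production is allowed.

For a transition in thermal equilibrium at zero chemical potential, write the
entropy density as $s=(2\pi^2/45)\,g\,T^3$. Conservation of $sa^3$ gives
\cite{Schwarz}
\begin{equation}
R^2=(g_{\rm b}/g_{\rm a})^{1/3}\ .
\end{equation}
From $\rho=Ts-p$ and $\dd p=s\,\dd T$ we have
\begin{equation}
\label{trace}
\dd(\rho-3p)=T\dd s-3s\,\dd T={2\pi^2\over45}\,T^4\dd g\ .
\end{equation}
We call the transition {\em monotone} if $g$ never increases as the universe
cools. This is equivalent to $0\le c_s^2\le1/3$. The trace anomaly then falls
steadily to zero, so that $V\ge0$.

The QCD transition is a crossover \cite{Aoki}, and lattice results give
$c_s^2<1/3$ across it \cite{lattice}. Adding free leptons and photons preserves
monotonicity. Both models of Ref.~\cite{Schwarz} are monotone as well. To compare
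with that paper we use its values
\begin{equation}
\label{vals}
g_{\rm b}=51.25\ ,\quad g_{\rm a}=17.25\ ,\qquad
R\approx1.199\ ,\quad\Delta\approx0.3044\ .
\end{equation}

\section{Shape of the step in the energy spectrum}

Let $j_0(z)=\sin z/z$ and $j_1=-\dd j_0/\dd z$. Our main result is the
following.

\medskip\noindent{\bf Theorem 1.} {\em Under assumption (\ref{H}) there is a
probability measure $P$ on $0<r<\infty$ such that, for all $k$,
\begin{equation}
\label{main}
S(k)=\int{\sin kr\over kr}\,\dd P(r)\ .
\end{equation}
Conversely, for every such $P$ there is a sequence of stable, causal fluids
obeying (\ref{H}) whose functions $S$ converge to (\ref{main}) uniformly in $k$.
Their slopes $\dd S/\dd\ln k$ converge at every $k$.}

\medskip
The functions (\ref{main}) are the continuous, radial, positive definite
functions on ${\mathbb R}^3$ that equal one at the origin and vanish at infinity
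\cite{Schoenberg}.

\medskip\noindent{\bf Corollary.} {\em At every $k>0$,
\begin{align}
-0.2172\ldots\ &\le\ S\ \le\ 1\ ,\label{depth}\\
-1.0631\ldots\ &\le\ {\dd S\over\dd\ln k}\ \le\ 1.0132\ldots\ .\label{slope}
\end{align}
None of these constants can be improved. Moreover $(1-\TF)/k^2$ is a
non-increasing function of $k$, and
\begin{equation}
\label{tilt}
1-2\Delta\ \le\ (1+n)\,\TF\ \le\ 1\ .
\end{equation}}

\noindent{\bf Theorem 2.} {\em For a monotone transition,
\begin{equation}
\label{mono}
S(k)\ \ge\ \min_z\,[\,j_0(z)^2-j_1(z)^2\,]\ \approx\ -0.1302\ .
\end{equation}
The bag model approaches this bound as $g_{\rm b}/g_{\rm a}\to1$.}

\paragraph{Proof of the representation.}
Let $\CC$ be the set of functions $\int j_0(kr)\,\dd\mu(r)$, with $\mu$ a finite
non-negative measure on $(0,\infty)$. The value of such a function at $k=0$ is
the mass of $\mu$, and it bounds the modulus of the function at all $k$. Sums and
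integrals of members of $\CC$ with non-negative weights belong to $\CC$, provided
that they are finite at $k=0$.

For $\ell\ge0$ the function $\sigma(\ell)\equiv\sin(k\ell)/k=\ell j_0(k\ell)$
belongs to $\CC$. The identity
\begin{equation}
\sigma(\ell_1)\,\sigma(\ell_2)
={1\over2}\int_{|\ell_1-\ell_2|}^{\ell_1+\ell_2}\sigma(r)\,\dd r
\end{equation}
shows that $\CC$ is closed under products.

Eq.~(\ref{u}) is equivalent to
$u(\eta)=\sigma(\eta)+\int_0^\eta\sigma(\eta-t)V(t)u(t)\,\dd t$. Iteration gives
the convergent Volterra series
\begin{equation}
\label{volterra}
u(\eta)=\sigma(\eta)+\sum_{m\ge1}\ \int\limits_{0<t_1<\dots<t_m<\eta}
\sigma(t_1)\,\sigma(t_2-t_1)\cdots\sigma(\eta-t_m)
\prod_{i=1}^mV(t_i)\,\dd t_i\ .
\end{equation}
For $V\ge0$ each term lies in $\CC$, and the sum is finite at $k=0$. Hence
$u(\eta)\in\CC$ for any non-negative potential.

Eq.~(\ref{E}) contains $2uu'$, and $u'$ does not belong to $\CC$. To treat this
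product, fix $\eta$ and reflect the potential about it:
\begin{equation}
\tilde V(t)=V(t)\quad(0\le t\le\eta)\ ,\qquad
\tilde V(t)=V(2\eta-t)\quad(\eta\le t\le2\eta)\ .
\end{equation}
Let $\tilde u$ solve Eq.~(\ref{u}) with the potential $\tilde V$. It agrees with
$u$ on $[0,\eta]$. By symmetry $\tilde u(2\eta-t)$ solves the same differential
equation, so the Wronskian
\[
\tilde u'(t)\,\tilde u(2\eta-t)+\tilde u(t)\,\tilde u'(2\eta-t)
\]
is independent of $t$. Equating its values at $t=\eta$ and $t=0$ gives
\begin{equation}
\label{reflect}
2u(\eta)\,u'(\eta)=\tilde u(2\eta)\ .
\end{equation}
The right-hand side belongs to $\CC$, because $\tilde V\ge0$. Thus
$(u^2)'\in\CC$, with mass $2aa'$.

The integral in Eq.~(\ref{E}) is therefore a non-negative superposition of
members of $\CC$. Its total mass is
\[
\int_0^\infty2Vaa'\,\dd\eta=\int_0^\infty(a'^2)'\,\dd\eta=R^2-1\ .
\]
Dividing by this mass gives Eq.~(\ref{main}). Dominated convergence gives
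$S\to0$ for $k\to\infty$, so $\Delta$ is indeed the height of the step.

\paragraph{A series with a uniform error bound.}
The proof also constructs $P$. Inserting Eqs.~(\ref{volterra}) and
(\ref{reflect}) into Eq.~(\ref{E}) gives $E=1+\sum_{m\ge1}E_m$, where
$E_m\in\CC$ is of degree $m$ in $V$. The Born term and its first correction are
\begin{align}
E_1&=\int_0^\infty\dd\eta\,V(\eta)\,\sigma(2\eta)\ ,\\
E_2&=2\int_0^\infty\dd\eta\int_0^\eta\dd t\,V(\eta)V(t)\,
\sigma(t)\,\sigma(2\eta-t)\ .
\end{align}
At $k=0$ the series is the square of
\begin{equation}
\label{Rseries}
R=1+\sum_{m\ge1}\ \int\limits_{0<t_1<\dots<t_m}
t_1(t_2-t_1)\cdots(t_m-t_{m-1})\prod_{i=1}^mV(t_i)\,\dd t_i\ .
\end{equation}
Since $t_i-t_{i-1}\le t_i$, the $m$th term here is at most $I^m/m!$. Hence
$E_m(0)\le(2I)^m/m!$. The remainder after $N$ terms is a member of $\CC$ with
mass
\begin{equation}
\label{rem}
\delta_N=R^2-1-\sum_{m=1}^NE_m(0)\ \le\ \sum_{m>N}{(2I)^m\over m!}\ .
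\end{equation}
The error at $k=0$ thus controls the error at every frequency. It also controls
the error in the slope, because $|z\,\dd j_0/\dd z|<1.064$. For the values
(\ref{vals}) and any equation of state obeying (\ref{H}), Eqs.~(\ref{I}) and
(\ref{rem}) show that two terms give $\TF$ and $\dd\TF/\dd\ln k$ to within
$0.009$. Three terms give them to within $0.001$.

\paragraph{Proof of the converse.}
Suppose first that $P$ has a smooth density with compact support in
$(0,\infty)$. Define $v\ge0$ by $\dd P=\eta\,v(\eta)\,\dd\eta$ with $r=2\eta$.
Take $V=\epsilon v$ and determine $a$ from $a''=Va$. Then $I=\epsilon$, and
\[
E_1=2\epsilon\int j_0(kr)\,\dd P\ ,\qquad
\delta_1\le e^{2\epsilon}-1-2\epsilon\ .
\]
So $S$ and $\dd S/\dd\ln k$ differ from those of Eq.~(\ref{main}) by
$O(\epsilon)$, uniformly in $k$.

Eq.~(\ref{V}) defines the density and pressure of this background, and
\begin{equation}
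w={1\over3}-{2Va^2\over3a'^2}\ ,\qquad
c_s^2=w-{\dd w/\dd\ln a\over3(1+w)}\ .
\end{equation}
Both equal $1/3+O(\epsilon)$ at all times. With $s\propto a^{-3}$ and
$T=(\rho+p)/s$ this is a stable, causal fluid for small $\epsilon$. It need not
be monotone.

For a general $P$, discard a small mass near $r=0$ and $r=\infty$, renormalize,
and smooth the rest over a short range of $\ln r$. The function $j_0(kr)$ is
bounded and has a bounded, continuous derivative with respect to $\ln r$. As
the discarded mass and the range go to zero, $S$ therefore converges uniformly
and its slope converges at every $k$. This completes the proof of Theorem~1.

\paragraph{Proof of the corollary.}
Differentiation under the integral sign gives
\begin{equation}
\label{dS}
{\dd S\over\dd\ln k}=\int[\cos kr-j_0(kr)]\,\dd P(r)\ .
\end{equation}
The constants in Eq.~(\ref{depth}) are the extreme values of $j_0$, whose minimum
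lies at $z\approx4.4934$. Those in Eq.~(\ref{slope}) are the extreme values of
$\cos z-j_0(z)$. They are taken at the first two positive roots of
$\tan z=z/(1-z^2)$, namely $z\approx2.7437$ and $6.1168$. Later extrema are
smaller, since $|\cos z-j_0|\le(1+z^{-2})^{1/2}$. Optimality follows from the
converse, with $P$ concentrated at one point.

Eq.~(\ref{dS}) also gives $|S+\dd S/\dd\ln k|\le1$, which is Eq.~(\ref{tilt}).
Finally,
\[
{\dd\over\dd z}\,{1-j_0\over z^2}=-{2+\cos z-3j_0\over z^3}\le0\ .
\]
The sign holds because $z-3\sin z/(2+\cos z)$ vanishes at $z=0$ and has the
derivative $(1-\cos z)^2/(2+\cos z)^2$. Averaging over $r$ shows that $(1-S)/k^2$
is non-increasing.

\paragraph{Proof of Theorem 2.}
Eq.~(\ref{h}) implies the identity
\begin{equation}
a^2(u^2)'={1\over2}\left[a^4\left(h^2-h'^2/k^2\right)\right]'\ .
\end{equation}
For a monotone transition $\Theta\equiv V/a^2\propto\rho-3p$ decreases to zero,
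by Eq.~(\ref{trace}). Insert $\Theta(\eta)=\int_\eta^\infty(-\dd\Theta)$ into
Eq.~(\ref{E}) and exchange the integrals, as the bound $|(u^2)'|\le2aa'$ permits.
The result is
\begin{equation}
\label{avg}
S(k)=\int\left(h^2-{h'^2\over k^2}\right)\dd Q(\eta)\ ,\qquad
\dd Q\equiv{a^4\,(-\dd\Theta)\over2(R^2-1)}\ .
\end{equation}
The measure $Q$ is non-negative. It has unit mass, because
$\int\Theta\,\dd(a^4)=\int4a'a''\dd\eta=2(R^2-1)$. It remains to bound the
integrand.

Put $z=k\eta$ and $x=ka/a'$, and write $h=A\cos\phi$, $h'/k=-A\sin\phi$. At
$z=0$ we have $A=1$ and $\phi=0$. Eq.~(\ref{h}) and the convexity of $a$ give
\begin{equation}
{\dd\phi\over\dd z}=1-{\sin2\phi\over x}\ ,\qquad
{\dd\ln A\over\dd z}=-{2\sin^2\phi\over x}\ ,\qquad
{\dd x\over\dd z}=1-{aa''\over a'^2}\le1\ .
\end{equation}
The phase is positive for small $z$, where $h'<0$. It stays positive, since
$\dd\phi/\dd z=1$ at any later zero.

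Let $A_0(z)$ and $\phi_0(z)$ refer to pure radiation, for which $x=z$ and
$h=j_0(z)$. The quantity $z-\sin2\phi_0$ behaves as $z/3$ near the origin. At a
first zero it would have derivative $+1$, which is impossible. It is therefore
positive, and $\phi_0$ increases strictly from $0$ to $\infty$. We may thus
define $\xi(z)$ by $\phi_0(\xi)=\phi(z)$, and $D\equiv\xi-\sin2\phi$ is positive.
Differentiating the definition gives
\begin{equation}
{\dd\xi\over\dd z}={\xi\,(x-\sin2\phi)\over xD}=1-\Gamma\,(\xi-x)\ ,\qquad
\Gamma\equiv{\sin2\phi\over xD}\ .
\end{equation}
Hence $\dd(\xi-x)/\dd z\ge-\Gamma(\xi-x)$, and for $0<z_0<z$
\[
(\xi-x)(z)\ \ge\ (\xi-x)(z_0)\,\exp\Big(-\int_{z_0}^z\Gamma\,\dd z\Big)\ .
\]
As $z_0\to0$ the first factor on the right vanishes. The exponential stays
bounded, because $\Gamma>0$ near the origin. So $\xi\ge x$, and
\begin{equation}
{\dd\over\dd z}\ln{A\over A_0(\xi)}=-2\sin^2\phi\;{\xi-x\over xD}\le0\ .
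\end{equation}
The ratio $\lambda\equiv A/A_0(\xi)$ starts at one, so $0<\lambda\le1$. It
follows that
\begin{equation}
h^2-h'^2/k^2=A^2\cos2\phi=\lambda^2\,[\,j_0(\xi)^2-j_1(\xi)^2\,]\ .
\end{equation}
The minimum of the bracket is negative and lies at $\xi\approx2.74$. Together
with Eq.~(\ref{avg}) this proves Eq.~(\ref{mono}).

In the bag model $\Theta$ changes only while the two phases coexist. For
$g_{\rm b}/g_{\rm a}\to1$ this interval shrinks to a point $\eta_\star$, and
$h\to j_0(k\eta)$. Eq.~(\ref{avg}) then gives
$S\to j_0(k\eta_\star)^2-j_1(k\eta_\star)^2$, so the bound is optimal.

\section{Closed form for a first-order transition}

The bag model can be solved at any strength. Let $\gamma=g_{\rm b}/g_{\rm a}$,
$b=(1-1/\gamma)/3$ and $\kappa=\pi^2T_\star^4/90$, where $T_\star$ is the
critical temperature. We use the remaining freedom of units to set $a=1$ when
coexistence begins.

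In the quark phase $\rho=3g_{\rm b}\kappa a^{-4}+(g_{\rm b}-g_{\rm a})\kappa$.
During coexistence $p=g_{\rm a}\kappa$ and $\rho+p=4g_{\rm b}\kappa a^{-3}$. With
$q\equiv a^3/\gamma$, Eq.~(\ref{V}) becomes
\begin{equation}
\begin{array}{lll}
a'^2=1+ba^4\ ,\quad & V=2ba^2\quad & (0\le a\le1)\ ,\\[1mm]
a'^2=a(4-q)/3\ ,\quad & V=2(1-q)/(3a)\quad & (1\le a\le\gamma^{1/3})\ ,
\end{array}
\end{equation}
and $V=0$ afterwards. In both stages
\begin{equation}
\label{wp}
V'^2=2V^3+c_1V+c_0\ ,\qquad V''=3V^2+c_1/2\ .
\end{equation}
In the quark phase $(c_1,c_0)=(8b,0)$. During coexistence
$(c_1,c_0)=(0,4/\gamma)$, as follows from $(1+2q)^2(4-q)-4(1-q)^3=27q$.

Eq.~(\ref{u}) is thus a Lam\'e equation of index one in each stage, and
Hermite's method applies \cite{WW}. The coexistence stage is equivalent to dust
with a negative cosmological constant. Mode functions for dust with a
cosmological constant were found by Sasaki and Suzuki \cite{Sasaki}. What we add
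is the matched transfer function.

Set $Y=k^2+V/2$, $u=k\sqrt Y\,y$ and $\dd\tau=\dd\eta/Y$, and let a dot denote
$\dd/\dd\tau$. Then $\ddot y+W^2y=0$, where by Eq.~(\ref{wp})
\begin{equation}
W^2={YY''\over2}-{Y'^2\over4}+(k^2-V)Y^2=k^6+{c_1k^2\over8}-{c_0\over16}
\end{equation}
is constant within each stage. The frequencies and durations of the two stages
are
\begin{align}
W_1^2&=k^6+bk^2\ , &
\tau_1&=\int_0^1{\dd a\over(k^2+ba^2)\sqrt{1+ba^4}}\ ,\\
W_2^2&=k^6-{1\over4\gamma}\ , &
\tau_2&=\int_1^{\gamma^{1/3}}
{\dd a\over[k^2+(1-q)/(3a)]\sqrt{a(4-q)/3}}\ .
\end{align}

Since $u'=kY^{-1/2}(\dot y+V'y/4)$, the initial data are $y=0$ and $\dot y=1$.
The potential is continuous. Its derivative jumps by $-2\sqrt{1+b}$ at $a=1$, and
it equals $-2/\sqrt\gamma$ just before coexistence ends. Continuity of $u$ and
$u'$ gives the values at the start and at the end of coexistence,
\begin{align}
y_1&={\sin W_1\tau_1\over W_1}\ , &
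\dot y_1&=\cos W_1\tau_1+{\sqrt{1+b}\over2}\,y_1\ ,\\
y_2&=y_1\cos W_2\tau_2+\dot y_1{\sin W_2\tau_2\over W_2}\ , &
\dot y_2&=\dot y_1\cos W_2\tau_2-y_1W_2\sin W_2\tau_2\ .
\end{align}
These expressions remain real for $W_2^2<0$. After the transition
$u'^2+k^2u^2$ is constant, so
\begin{equation}
\label{bag}
\TF(k)=\gamma^{-1/3}
\left[\Big(\dot y_2-{y_2\over2\sqrt\gamma}\Big)^2+k^6y_2^2\right]\ .
\end{equation}
Here $k=\gamma^{-1/6}f/f_\star$, where $f_\star$ belongs to the mode that enters
the horizon when coexistence ends.

Let coexistence last from $\eta_1$ to $\eta_2$. For large $k$ we have
$W_i=k^3[1+O(k^{-4})]$, and the phases accumulated at these two times are
$k\eta_i+O(1/k)$. Eq.~(\ref{bag}) becomes
\begin{equation}
\gamma^{1/3}\,\TF=1+{\sqrt{1+b}\,\sin2k\eta_1-\gamma^{-1/2}\sin2k\eta_2\over2k^3}
+O(k^{-4})\ .
\end{equation}
The spectrum thus crosses its lower plateau infinitely often. Its oscillations
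fall as $f^{-3}$, and their beat measures the duration of coexistence.
Oscillations were seen numerically for a sharp transition in Ref.~\cite{WK}. They
are absent from the result for the lattice crossover in Ref.~\cite{SS}.

As an illustration take the values (\ref{vals}). Evaluating the two integrals by
hand with Simpson's rule gives $(\tau_1,\tau_2)\approx(0.649,0.243)$ at $k=1.2$
and $(0.372,0.141)$ at $k=1.6$. Then $S\approx0.368$ and $0.105$, respectively.
Between these points the mean of $\dd S/\dd\ln k$ is about $-0.91$, within $15\%$
of the bound (\ref{slope}). The mean index is $n\approx-0.36$.

\section{Discussion}

The height of the step limits its steepness, however fast the equation of state
changes. For $\Delta<1/2$, Eqs.~(\ref{slope}) and (\ref{tilt}) give $1+n>0$ and
$-n/(1+n)\le1.064\,\Delta/(1-2\Delta)$. Eqs.~(\ref{depth}) and (\ref{slope}) give
an upper bound on $n$. Together,
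\begin{equation}
\label{nb}
-{1.064\,\Delta\over1-0.936\,\Delta}\ \le\ n\ \le\
{1.014\,\Delta\over1-1.218\,\Delta}\ .
\end{equation}
For the values (\ref{vals}) this means $-0.46<n<0.50$. The step also has a
minimal width. Since $(1-S)/k^2$ does not increase, the fall from $S=0.9$ to
$S=0.1$ takes at least a factor of three in frequency.

These bounds correct the slopes quoted in Ref.~\cite{Schwarz}. The estimate
(\ref{est}) reaches $-1.1$ for the bag model, more than twice what is possible.
The numerical minimum $n\approx-0.8$ reported there is excluded as well. It is
close to $\ln10$ times the value found in Sec.~5 and may have been a slope per
decade. For a scale-invariant primordial spectrum, the index $n-5$ of the timing
residuals cannot fall below $-5.46$ at this step, compared with the earlier
estimate of $-6.1$.

Theorem~1 also covers the causal tail that is fitted to pulsar timing data
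\cite{FRR,Ferreira,Hook}. A brief source at time $\eta_s$, with a white spectrum
on large scales, gives an energy spectrum proportional to $k^3E_s(k)$. Here $E_s$
is defined by Eqs.~(\ref{u}) and (\ref{E}) with the potential $V(\eta_s+\eta)$.
This potential is non-negative, and Eq.~(\ref{Rseries}) shows that its value of
$R$ does not exceed the original one. The tail therefore has the index $3+n$,
with $n$ bounded by Eq.~(\ref{nb}), even if the source acts during the transition.

Because of the converse in Theorem~1, a fit over the measure $P$ searches all
equations of state with $w\le1/3$ at once. A transfer function outside the class
(\ref{main}) would require a stage with $w>1/3$, or a departure from
Eq.~(\ref{h}). Pion condensation at large lepton asymmetry can supply such a
stage \cite{Ferreira}. The size of the violation is bounded too. Split $V$ into
its positive and negative parts in the series for $E$, and let $\bar R$ be
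Eq.~(\ref{Rseries}) evaluated with $|V|$. The terms of odd degree in the negative
part sum to minus a member of $\CC$, with mass $(\bar R^2-R^2)/2$. All other
terms of $E-1$ remain in $\CC$.

The constants in Eqs.~(\ref{depth}), (\ref{slope}) and (\ref{mono}) are optimal
among bounds valid for all strengths. We have not found the best constants at a
fixed ratio $g_{\rm b}/g_{\rm a}$, nor the best slope bound for monotone
transitions. The bag model shows that at QCD strength little can be gained on
the steepest descent.

Nothing in Sec.~4 is specific to QCD. Theorem~1 applies equally to a supercooled
transition, an early matter era or a mass threshold in a hidden sector, as long
as $p\le\rho/3$ and radiation dominates before and after. It does not cover
$e^+e^-$ annihilation in full, because the anisotropic stress of neutrinos
matters there.

\end{document}
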